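\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{palatino}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Moving marks and the entropy of the Kari-Culik tileset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Durand, Gamard and Grandjean that the Kari-Culik aperiodic tileset has positive entropy. We read the color of an edge as the number of marks lying on it, and observe that many marks can be moved independently. The proof is self-contained and gives an explicit lower bound of $1/96$ bit per tile.
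\end{abstract}

\section{Introduction}

A set of Wang tiles is aperiodic if it tiles the plane, but never periodically. The classical examples are self-similar. The $13$ tiles obtained by Culik~\cite{Culik} from an idea of Kari~\cite{Kari} are aperiodic for an arithmetic reason: each row of tiles multiplies a real number by $2$ or divides it by $3$.

The entropy of a tileset measures how much freedom its tilings have per tile. Nikola, Hexner and Levine~\cite{NHL} noticed that the Kari-Culik tiles form two different $2\times2$ blocks with the same border. They announced that the entropy is positive, leaving the density of such blocks to a later publication. Durand, Gamard and Grandjean~\cite{DGG} proved positivity, and theirs is the only proof we know. (We follow its arXiv version; the journal version also treats some restricted families of tilings.) They show that every line of every tiling has an average, and that these averages follow an irrational rotation, so that they return to any interval in bounded time. On suitable lines they then find many words of the form $01\cdots10$, and an analysis of nine cases locates an exchangeable block above each of these words.

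Our proof needs none of these steps, because it writes down many tilings directly. We put numbered marks on each horizontal line and color each edge by the number of marks it contains. A line with closely spaced marks shares its even marks with the line below, and its multiples of $3$ with the line above. \emph{A mark whose number is prime to $6$ is seen by neither neighbor}, so we may move it a little. The move changes the tiling only if the mark crosses a vertex of the grid. Rather than find out when this happens, we use five shifted grids, one of which always detects the move.

With evenly spaced marks, the construction is Kari's construction by Beatty sequences. Our marks are essentially the ``obstacles'' used to explain it in~\cite[Section~2.5]{DGG}, and shifting the grid amounts to changing the phases of the sequences, as in~\cite{Siefken}. When a mark crosses a vertex, the tiling changes by one of the exchanges of~\cite{NHL,DGG}. What we add is the independent motion of the marks and the count with five grids.

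Section~\ref{sec:tileset} describes the tiles and turns marks into tilings. Section~\ref{sec:entropy} proves the theorem. The last section, which the theorem does not use, recovers the additional fact from~\cite{DGG} that exchangeable blocks are dense in every tiling.

\section{Presentation of the tileset}\label{sec:tileset}

\subsection{Tiles and automata}

We use the presentation of~\cite{DGG}. A tile with left color $q$, right color $q'$, bottom color $a$ and top color $b$ is written as a transition $q\to q'$ with label $(a,b)$. The $13$ tiles are the transitions of two automata:
\[
\begin{array}{c|c}
\multicolumn{2}{c}{M_2}\\ \hline
0\to0,\ \ 1\to1 & (0,0')\\
0\to0,\ \ 1\to1 & (1,2)\\
0\to1 & (1,1)\\
1\to0 & (0,1),\ (0',1)
\end{array}
\qquad\qquad
\begin{array}{c|c}
\multicolumn{2}{c}{M_{1/3}}\\ \hline
0\to1,\ \ 1\to2 & (2,1)\\
1\to0,\ \ 2\to1 & (1,0)\\
0\to2 & (1,1)\\
2\to0 & (2,0)
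\end{array}
\]
The states of $M_2$ and those of $M_{1/3}$ count as different colors, so each row of a tiling uses a single automaton. The \emph{value} of a horizontal edge is its color, with $0'$ read as $0$. In terms of values, the tiles are exactly the solutions of
\begin{align}
M_2:&& q'&=q+2a-b, & q,q'&\in\{0,1\}, & a&\in\{0,1\}, & b&\in\{0,1,2\};\label{eq:two}\\
M_{1/3}:&& q'&=q+3b-a, & q,q'&\in\{0,1,2\}, & a&\in\{1,2\}, & b&\in\{0,1\}.\label{eq:three}
\end{align}
We call \emph{line $j$} the horizontal grid line at height $j$. \emph{Row $j$} is the row of tiles between lines $j$ and $j+1$.

\subsection{From marks to tilings}

Fix the sequence of \emph{spacings} $(d_j)_{j\in\Z}$ in $(\frac12,3]$ defined by $d_0=1$ and
\[
d_{j+1}=\begin{cases}3d_j&\text{if } d_j\le1,\\ d_j/2&\text{if } d_j>1.\end{cases}
\]
This rule is a bijection of $(\frac12,3]$, so it also defines $d_j$ for $j<0$. A \emph{marking} gives each line $j$ a strictly increasing sequence of real numbers $(m_j(k))_{k\in\Z}$, its \emph{marks}, subject to two conditions.
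\begin{itemize}
\item[(a)] If $d_j\le1$, every interval $[s,s+1)$ contains one or two marks of line $j$, and $m_{j+1}(k)=m_j(3k)$ for all $k$.
\item[(b)] If $d_j>1$, every interval $[s,s+1)$ contains at most one mark of line $j$, and $m_j(k)=m_{j+1}(2k)$ for all $k$.
\end{itemize}
The basic example is $m_j(k)=kd_j$.

\begin{lemma}\label{lem:tiling}
For every marking and every real $t$, there is a tiling in which, for all $i,j\in\Z$, the value of edge $i$ of line $j$ is the number of marks of that line in $[t+i,t+i+1)$.
\end{lemma}

\begin{proof}
Let $h_j(i)$ be the least $k$ with $m_j(k)\ge t+i$. The prescribed value is $h_j(i+1)-h_j(i)$.

If $d_j\le1$, then $h_{j+1}=\ceil{h_j/3}$ by (a). We color vertical edge $i$ of row $j$ with the state $3h_{j+1}(i)-h_j(i)\in\{0,1,2\}$ of $M_{1/3}$. If $d_j>1$, then $h_j=\ceil{h_{j+1}/2}$ by (b), and we use the state $2h_j(i)-h_{j+1}(i)\in\{0,1\}$ of $M_2$. Subtracting consecutive states gives the equation in \eqref{eq:three} or \eqref{eq:two} respectively. The values lie in the required ranges by (a) and (b), since $d_j\le 1$ implies $d_{j+1}>1$.

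Finally, we write $0'$ for each zero on top of an $M_2$ row. The only illegal tile this could create has $0'$ both at the bottom and at the top. It would lie in a row $j$ such that rows $j-1$ and $j$ both use $M_2$. But then $d_{j+1}=d_{j-1}/4\le1$, so line $j+1$ has no zero.
\end{proof}

\section{Positive entropy}\label{sec:entropy}

Let $C(n)$ be the number of $n\times n$ patterns that occur in at least one tiling of the plane. The \emph{entropy} of the tileset is $H=\lim_n n^{-2}\log_2C(n)$; the limit exists by subadditivity.

\subsection{Lines with room to move}

Call line $j$ \emph{good} if $d_j\in[\frac35,\frac45]$.

\begin{lemma}\label{lem:good}
Among any eight consecutive lines, at least one is good.
\end{lemma}

\begin{proof}
From any spacing, at most two steps lead into $(\frac12,1]$. From $d\in(\frac12,\frac35)$, two steps lead to $\frac32d\in(\frac34,\frac9{10})$. From $d\in(\frac45,1]$, three steps lead to $\frac34d\in(\frac35,\frac34]$. So we reach $[\frac35,\frac45]$ in at most $2+2+3$ steps.
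\end{proof}

\subsection{Moving the marks}

Call a pair $(j,k)$ \emph{loose} if line $j$ is good and $k$ is prime to $6$. Choose an arbitrary bit $\sigma(j,k)\in\{0,1\}$ for each loose pair, put $\sigma(j,k)=0$ for all other pairs, and set
\[
m_j(k)=kd_j+\tfrac15\,\sigma(j,k).
\]
Figure~\ref{fig:marks} shows the marks around a good line.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.35cm,y=1cm]
  \draw (-0.3,0) node[left]{line $j-1$} -- (8.8,0);
  \draw (-0.3,1) node[left]{line $j$} -- (8.8,1);
  \draw (-0.3,2) node[left]{line $j+1$} -- (8.8,2);
  \foreach \k in {0,2,...,12} {
    \draw[dotted] (0.7*\k,0) -- (0.7*\k,1);
    \fill (0.7*\k,0) circle (2pt);
    \fill (0.7*\k,1) circle (2pt);
  }
  \foreach \k in {0,3,...,12} {
    \draw[dotted] (0.7*\k,1) -- (0.7*\k,2);
    \fill (0.7*\k,1) circle (2pt);
    \fill (0.7*\k,2) circle (2pt);
  }
  \foreach \k in {1,5,7,11} {
    \draw[fill=white] (0.7*\k,1) circle (2pt);
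    \draw[->] (0.7*\k,1.2) -- ++(0.2,0);
  }
  \foreach \k in {0,...,12} {
    \node[below left,inner sep=2pt] at (0.7*\k,1) {\scriptsize $\k$};
  }
\end{tikzpicture}
\caption{Each white mark may move by $1/5$, independently of the others.}
\label{fig:marks}
\end{figure}

\begin{lemma}\label{lem:move}
For every choice of the bits, $m$ is a marking. Moreover, if $(j,k)$ is loose and $s$ is the multiple of $\frac15$ in $(kd_j,\,kd_j+\frac15]$, then $[s,s+1)$ contains exactly $1+\sigma(j,k)$ marks of line $j$.
\end{lemma}

\begin{proof}
The identities in (a) and (b) involve no loose pair, so they still hold. Only good lines have changed. On such a line, the gap between consecutive marks lies between $\frac35-\frac15>0$ and $\frac45+\frac15=1$, and three consecutive marks span at least $\frac65-\frac15=1$. Hence every interval $[s,s+1)$ contains one or two marks.

For the second claim, put $y=kd_j$, so that $y<s\le y+\frac15$. Marks $k-1$ and $k+1$ have even numbers and have not moved. Thus mark $k-1$ lies before $s$, and mark $k+1$ lies in $[y+\frac35,y+\frac45]\subset[s,s+1)$. Mark $k+2$ lies at or after $y+\frac65\ge s+1$. Mark $k$ lies in $[s,s+1)$ exactly when it has moved.
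\end{proof}

\begin{theorem}\label{thm:main}
The Kari-Culik tileset has positive entropy. More precisely, $H\ge 1/96$.
\end{theorem}

\begin{proof}
Let $L_n$ be the set of loose pairs $(j,k)$ with $0\le j<n$ and $0\le kd_j<n$. Choose their bits freely and set all other bits to $0$. Apply Lemma~\ref{lem:tiling} with each of the five shifts $t=\frac15,\frac25,\frac35,\frac45,1$, and keep from each tiling the $n\times n$ pattern of tiles $(i,j)$ with $0\le i,j<n$.

These five patterns determine all the bits. Indeed, for $(j,k)\in L_n$, the number $s$ of Lemma~\ref{lem:move} is a multiple of $\frac15$ in $(0,n]$. So $s=t+i$ for one of our shifts $t$ and some $0\le i<n$, and in the corresponding pattern the bottom color of tile $(i,j)$ is $1+\sigma(j,k)$. Therefore
\[
C(n)^5\ge2^{|L_n|}.
\]
By Lemma~\ref{lem:good}, at least $\floor{n/8}$ of the lines $0\le j<n$ are good. On each of them, every $k$ with $0\le k<5n/4$ satisfies $kd_j<n$, and two out of any six consecutive integers are prime to $6$. Thus $|L_n|\ge\floor{n/8}\cdot2\floor{5n/24}$, and $H\ge\frac15\cdot\frac18\cdot\frac5{12}=\frac1{96}$.
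\end{proof}

\section{Choices in every tiling}\label{sec:every}

The proof of Theorem~\ref{thm:main} is complete. The argument of~\cite{DGG} also gives information about arbitrary tilings, and we now show that numbering marks modulo $6$ gives it too.

Consider any tiling. Two $M_{1/3}$ rows are never adjacent: their common line would contain only $1$'s, and the state would increase forever along the lower row. Call a line \emph{full} if it is the bottom of an $M_{1/3}$ row. The row below a full line then uses $M_2$.

At a vertex of a full line, let $p$ be the state below and $q$ the state above. Define $r\in\Z/6\Z$ by $r\equiv-p \pmod 2$ and $r\equiv-q\pmod 3$. By \eqref{eq:two} and \eqref{eq:three}, crossing an edge of value $c$ adds $c$ to $r$. So a full line is a walk on $\Z/6\Z$ with steps $1$ and $2$. Think of the edge as carrying the marks $r,\dots,r+c-1$. The same equations show that the edge below it counts the even marks among them, and the edge above it counts the multiples of $3$.

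Write $r\Rightarrow r'$ when two consecutive edges lead from $r$ to $r'$. A \emph{flip} is the $2\times2$ block around an occurrence of $0\Rightarrow3$ or $4\Rightarrow1$. In a flip, the middle mark ($1$ or $5$) can be passed from one edge to the other without changing the border of the block. The four flips form the two ``substitutive pairs'' of~\cite{DGG}.

\begin{prop}[\cite{DGG}]
There is an $N$ such that every $N\times N$ square of every tiling contains a flip.
\end{prop}

\begin{proof}
Otherwise, by compactness, some tiling has no flip. For each of its lines, let $x$ be the upper limit, as $n\to\infty$, of the mean value of edges $0,\dots,n-1$. Summing \eqref{eq:two} or \eqref{eq:three} along a row shows that $x$ is multiplied by $2$ or $\frac13$ from one line to the next.

We claim that $x\in[1,\frac65]\cup\{2\}$ on every full line. The line above a full line is the bottom of an $M_2$ row. It cannot contain both $00$ and $11$: by \eqref{eq:two} the next line would contain both $0'$ and $2$, which no row accepts. This leaves two cases.
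\begin{itemize}
\item \emph{There is no $11$ above.} This excludes $0\Rightarrow4$ and $3\Rightarrow1$, in addition to the flips. From $0$ the walk must continue $0\to1\to2$. In particular $0\to2$ never occurs, so from $4$ it continues $4\to5\to0$. From $3$ it continues $3\to4$ or $3\to5\to0$. It cannot jump over both $3$ and $4$, so each turn takes at least five steps, and $1\le x\le\frac65$.
\item \emph{There is no $00$ above.} This excludes $1\Rightarrow3$ and $4\Rightarrow0$. Once at $4$, the walk must repeat $4\to0\to2\to4$ forever. If it never visits $4$, it visits $3$ at each turn, and two steps before $3$ it must be at $5$. It then repeats $5\to1\to3\to5$. Either way $x=2$.
\end{itemize}

An $M_2$ row between two other $M_2$ rows has no unprimed $0$ at the bottom and no $2$ at the top, so its top contains only $1$'s. Two such rows cannot be adjacent, since the upper one could only use the transition $0\to1$. Hence there are never four consecutive $M_2$ rows. So there are two successive full lines, and the ratio of their values of $x$ is $\frac23$, $\frac43$ or $\frac83$. By the claim, this ratio lies in $[\frac12,\frac35]\cup[\frac56,\frac65]\cup[\frac53,2]$, a contradiction.
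\end{proof}

\end{document}
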